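# The relative Rezk nerve by edge subdivision, and a characterization of universal localizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa, Carmona and Pratali proved that the relative dendroidal Rezk nerve of a relative ∞-operad presents its localization. Their proof uses the closed monoidal structure on ∞-operads, which they identify as the obstacle to further generalization. We reconstruct the nerve from edge subdivisions, without a tensor product. This extends their theorem to arbitrary marked dendroidal spaces, to cyclic, modular and enriched ∞-operads, to (wheeled) ∞-properads, to algebrads over any algebraic pattern, and to (∞,n)-categories localized at cells of any dimension. We also prove that a map of ∞-operads is a universal localization if and only if the map from its relative nerve to the nerve of the target is an equivalence on colours and corollas and a plus construction on all other trees. Nontrivial plus constructions occur already for finite posets.

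## 1. Introduction

### 1.1 Known results

Write $|\mathcal C|$ for the groupoid completion of an ∞-category. Write $\Omega$ for the category of rooted trees and $\eta$ for the tree without vertices. The nerve $N$ identifies ∞-operads with complete Segal presheaves on $\Omega$ [HM, HiM]. Let $L$ be its left adjoint. The relative nerve of a relative ∞-operad $(\mathcal O,W)$ is
$$N^{\rm rel}(\mathcal O,W)(T)=|\mathrm{Alg}_T(\mathcal O)^W|,$$
where $\mathrm{Alg}_T(\mathcal O)^W$ consists of the maps $T\to\mathcal O$ and the natural transformations with components in $W$.

**Theorem (Arakawa–Carmona–Pratali [ACP, §1.3]).** *The map $\mathcal O\to LN^{\rm rel}(\mathcal O,W)$ is the localization at $W$.*

For ∞-categories the construction goes back to Rezk, and the theorem is due to Mazel-Gee [MG]. Arakawa [Ar] extended that case to marked simplicial sets. Arakawa and Cnossen gave a short proof [AC1], and later described the Segalification of the simplicial relative nerve by zigzags [AC2]. In the remark following their proof, the authors of [ACP] propose extensions to other diagram categories, in particular to operator categories and algebraic patterns. They note that the closed monoidal structure needed for their proof may be missing there.

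A map $f:\mathcal O\to\mathcal P$ is a *universal localization* if every base change of it is a localization. For a tree $p:T\to\mathcal P$, let
$$F(p)=\big|\mathrm{Alg}_T(\mathcal O)\times_{\mathrm{Alg}_T(\mathcal P)}\{p\}\big|$$
be the realization of the ∞-category of lifts of $p$. Hinich's Key Lemma [Hi1, Hi2] says that a functor is a universal localization if every $F(p)$ is contractible. For operads, [ACP, §2] proves that $\mathcal O\to\mathcal O[W^{-1}]$ is universal if $N^{\rm rel}(\mathcal O,W)$ is complete Segal. Another sufficient condition appears in [SSS, §2.3].

### 1.2 New results

Let $\mathcal G$ be a small ∞-category. Let $\mathcal D\subset\mathrm{Fun}([1],\mathcal G)$ be a replete full subcategory containing the identities. We call its objects $\sigma:T'\to T$ *subdivisions* and its morphisms *squares*. Let $\mathcal D_T\subset\mathcal G_{/T}$ be the full subcategory of subdivisions of $T$.

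* A *marking* $M$ on a presheaf $X$ is a family of unions of components $M(\sigma)\subset X(T')$, stable under restriction along squares, with $M(\mathrm{id}_T)=X(T)$.
* A presheaf $Y$ is *separated* if each $\sigma^*:Y(T)\to Y(T')$ is a monomorphism.
* A map $X\to Y$ *collapses* $M$ if it sends each $M(\sigma)$ into the image of $\sigma^*$.

Consider the following condition on $(\mathcal G,\mathcal D)$.

**(S)** For every map $\varphi:T\to S$ and subdivision $\sigma:S'\to S$, the space $\operatorname{colim}_{\tau\in\mathcal D_T^{\rm op}}\mathrm{Map}_{/S}(\varphi\tau,\sigma)$ is contractible.

**Theorem A.** *For every marked presheaf $(X,M)$ there is a natural map $X\to\mathsf R(X,M)$ with the following properties.*

1. *For every separated $Y$, restriction identifies $\mathrm{Map}(\mathsf R(X,M),Y)$ with the union of the components of $\mathrm{Map}(X,Y)$ that collapse $M$.*

2. *If (S) holds, then $\mathsf R(X,M)(T)\simeq\operatorname{colim}_{\sigma\in\mathcal D_T^{\rm op}}M(\sigma)$.*

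3. *With the subdivisions specified in §3, condition (S) holds for the shape categories of:*
   * *(i) ∞-categories, ∞-operads, cyclic and modular ∞-operads, ∞-dioperads, ∞-properads and wheeled ∞-properads;*
   * *(ii) enriched ∞-operads;*
   * *(iii) algebrads (weak Segal fibrations) over any algebraic pattern;*
   * *(iv) (∞,n)-categories.*

   *In (i)–(iii), a collection $W$ of unary operations in any presheaf $X$ determines a marking $M_W$. In (iv), so does a collection $W$ of cells of positive dimensions in an (∞,n)-category $X$. In all cases $\mathsf R(X,M_W)$ presents the localization at $W$: its maps to a complete Segal presheaf $Y$ are exactly the maps $X\to Y$ that invert $W$.*

4. *For a relative ∞-operad there is a natural equivalence of presheaves $\mathsf R(N\mathcal O,M_W)\simeq N^{\rm rel}(\mathcal O,W)$ under $N\mathcal O$.*

In case (i) the formula reads
$$\mathsf R(X,M_W)(T)\simeq\operatorname*{colim}_{[n]\in\Delta^{\rm op}}X(T[n])^W. \tag{1}$$
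Here $T[n]$ is the graph $T$ with $n$ new vertices on each edge. The superscript requires the new vertices, and their composites along an edge, to lie in $W$.

The theorem of [ACP] is the special case $\mathcal G=\Omega$, with $X$ and $Y$ complete Segal and $W$ a subcategory. Theorem A removes each of these restrictions. Case (iii) includes nonsymmetric and equivariant ∞-operads and virtual double ∞-categories. We express localization using mapping spaces. For operads, the version with ∞-categories of algebras follows by replacing the target $\mathcal P$ by its cotensors $\mathcal P^{[n]}$.

The second theorem replaces the sufficient criteria above by a characterization. A space is *acyclic* if it has the integral homology of a point. A map is acyclic if its fibres are. Acyclic maps are, componentwise, the plus constructions with respect to perfect normal subgroups [HH].

**Theorem B.** *Let $f:\mathcal O\to\mathcal P$ be a map of ∞-operads, and let $W$ consist of all unary operations that it inverts. The following are equivalent.*

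* *(a) $f$ is a universal localization.*
* *(b) $T\times_{\mathcal P}\mathcal O\to T$ is a localization for every tree $T\to\mathcal P$.*
* *(c) $F(p)$ is acyclic for every tree $p:T\to\mathcal P$, and contractible when $T$ has at most one vertex.*
* *(d) $N^{\rm rel}(\mathcal O,W)(T)\to N\mathcal P(T)$ is acyclic for every $T$, and an equivalence when $T$ has at most one vertex.*

Thus, for a universal localization, the whole complete Segalification of the relative nerve is a levelwise plus construction. An ∞-operad over an ∞-category is an ∞-category, so Theorem B also characterizes universal localizations of ∞-categories.

In §6 we realize every finite acyclic complex as some $F(p)$ for a universal localization of finite posets. Hence the converses of the Key Lemma and of the criterion in [ACP] are false.

To my knowledge these results are new beyond the cases credited above. I do not claim (S) for every shape category, and the necessity in Theorem B is proved only for operads and categories.

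## 2. The construction: proof of Theorem A(1) and (2)

Let $s,t:\mathcal D\to\mathcal G$ be the source and target functors. Let $i:\mathcal G\to\mathcal D$ send $T$ to $\mathrm{id}_T$. A marking is a subpresheaf $M\subset s^*X$ with $i^*M=X$. Define
$$\mathsf R(X,M)=t_!M,$$
where $t_!$ is left Kan extension. Applying $i^*$ to the unit $M\to t^*t_!M$ gives the map $X\to\mathsf R(X,M)$.

**Proof of (1).** We have $\mathrm{Map}_{\mathcal D}(\mathrm{id}_T,\sigma)\simeq\mathrm{Map}(T,s\sigma)$. Thus $i\dashv s$, and consequently $i^*\dashv s^*$ on presheaves. Separatedness of $Y$ says that $t^*Y\to s^*Y$ is a monomorphism. Therefore
$$\mathrm{Map}(t_!M,Y)\simeq\mathrm{Map}(M,t^*Y)\hookrightarrow\mathrm{Map}(M,s^*Y)\simeq\mathrm{Map}(X,Y).$$
The composite is restriction along $X\to t_!M$. Under the last equivalence, $g:X\to Y$ corresponds to $M\subset s^*X\to s^*Y$. This factors through $t^*Y$ exactly when $g$ collapses $M$. ∎

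**Proof of (2).** For any presheaf $M$ on $\mathcal D$, the unit induces a map
$$\operatorname*{colim}_{\tau\in\mathcal D_T^{\rm op}}M(\tau)\longrightarrow(t_!M)(T). \tag{2}$$
Both sides preserve colimits in $M$. It therefore suffices to treat the presheaf represented by a subdivision $\sigma:S'\to S$. The target is then $\mathrm{Map}(T,S)$. Since colimits of spaces are universal, the fibre over $\varphi$ is the space in (S). ∎

The proof also shows that (S) is necessary for (2) to be an equivalence for all presheaves $M$ on $\mathcal D$.

## 3. The examples: proof of Theorem A(3)

### 3.1 Trees and graphs

We begin with $\Omega$ and the graph category $\mathbf U$ of Hackney–Robertson–Yau, which governs modular operads.

Recall the definition of $\mathbf U$ [HRY, Definition 1.31]. Its objects are finite connected undirected graphs with legs. The single edge $\eta$ is allowed, but the circle without vertices is not. An *embedding* is an étale map of connected graphs that is injective on vertices.

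A morphism $\psi:R\to S$ is a map on oriented edges, commuting with reversal, together with an isomorphism class of embeddings $H_v\to S$ for each vertex $v$ of $R$. These data satisfy three conditions:

* the oriented edges at $v$ correspond bijectively to the boundary of $H_v$;
* no vertex of $S$ lies in two different $H_v$;
* if $R$ has empty boundary, some $H_v$ has a vertex.

We use two facts from [HRY, §1]. First, substituting the $H_v$ into $R$ gives an embedding $H\to S$, called the *image* of $\psi$. Second, an embedding can identify distinct edges only by joining two legs into one inner edge.

Let $S$ belong to $\Omega$ or $\mathbf U$, with edge set $E(S)$. Orient its edges, towards the root in $\Omega$ and arbitrarily in $\mathbf U$. Given a map to $S$, orient its source by pullback. For $m=(m_e)_{e\in E(S)}$, let $S[m]$ be obtained by inserting $m_e$ bivalent vertices on $e$. The edges over $e$ form the ordered set $[m_e]$. A *subdivision* is an arrow isomorphic to a collapse map $S[m]\to S$.

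**Lemma 3.1.** *For $\psi:R\to S$, each set $\psi^{-1}(e)\subset E(R)$ has a linear order with the following properties.*

1. *Lifts $R\to S[m]$ of $\psi$ correspond bijectively, through their effect on edges, to families of monotone maps $\psi^{-1}(e)\to[m_e]$.*
2. *If $\psi$ is a composite $T[n]\to T\xrightarrow{\varphi}S$, then $\psi^{-1}(e)$ is the ordinal sum of the $[n_d]$ for $d\in\varphi^{-1}(e)$.*

*Proof for $\Omega$.* A map of trees factors as a collapse of unary vertices followed by a map injective on edges [HM, Chapter 3]. So $\psi^{-1}(e)$ is either empty or a chain of edges joined by vertices sent to $\mathrm{id}_e$. Order it towards the root. Then (2) is clear.

A nonidentity operation of $S$ has exactly one lift to $S[m]$ for each choice of lifts of its colours. The identity of $e$ has a lift from $j$ to $j'$ exactly when $j\le j'$, and that lift is unique. Since $R$ is freely generated by its vertices, (1) follows.

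*Proof for $\mathbf U$.* Call $v$ *thin* if $H_v$ is an edge. Thin vertices are bivalent, and they join the edges in $\psi^{-1}(e)$ into directed paths. No cycle occurs, since it would be all of $R$, contrary to the third condition on morphisms.

These paths give distinct edges of the image $H$ over $e$, so there are at most two. If there are two, they are legs of $H$, one attached at the tail of $e$ and the other at its head. Order each path by its direction, and put the tail path first. This order satisfies (2).

Fix a function $\lambda:E(R)\to E(S[m])$ over $\psi$. We determine when it extends to a lift.

A thin vertex between consecutive edges $d<d'$ must go to the segment from $\lambda(d)$ to $\lambda(d')$. A segment with the required oriented boundary exists exactly when $\lambda(d)\le\lambda(d')$. Any other vertex $v$ must go to the graph obtained from $H_v$ by fully subdividing its inner edges and prolonging each leg to the edge prescribed by $\lambda$. Thus a lift is unique if it exists, and $\lambda$ must be monotone along each path.

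The remaining requirement is that these graphs cover no new vertex twice. Number the new vertices over $e$ by $1,\dots,m_e$. If there is at most one path over $e$, the requirement follows from monotonicity along that path. If there are two, let $d$ be the last edge of the first and $d'$ the first edge of the second. The vertices covered from the two sides are
$$1,\dots,\lambda(d)\qquad\text{and}\qquad\lambda(d')+1,\dots,m_e.$$
These sets are disjoint exactly when $\lambda(d)\le\lambda(d')$. ∎

Taking $\psi$ to be a subdivision gives
$$\mathcal D_S\simeq\Delta^{E(S)}. \tag{3}$$

**Proposition 3.2.** *Condition (S) holds for $\Omega$ and $\mathbf U$.*

*Proof.* Fix $\varphi:T\to S$ and a subdivision $S[m]\to S$. By Lemma 3.1 and (3), the space in (S) is the product over $e\in E(S)$ of the spaces
$$\operatorname*{colim}_{([n_1],\dots,[n_r])\in(\Delta^{\rm op})^r}\mathrm{Hom}([n_1]\star\dots\star[n_r],[m_e]),\qquad r=\#\varphi^{-1}(e).$$
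For $r=0$ this is a point. For $r\ge1$ we may restrict to the diagonal, because $\Delta^{\rm op}$ is sifted. We obtain the realization of the $r$-fold edgewise subdivision of the $m_e$-simplex. Edgewise subdivision preserves geometric realization [BHM, Lemma 1.1], so this space is contractible. ∎

Formula (1) follows from (3) and siftedness.

### 3.2 Other shapes

**Lemma 3.3.** *Condition (S) is inherited by finite products. It is also inherited along any functor $\pi:\mathcal G'\to\mathcal G$ admitting cartesian lifts of subdivisions, if these lifts are taken as the subdivisions of $\mathcal G'$.*

*Proof.* For a product, the space in (S) is the product of the corresponding spaces for the factors. In the second case, the definition of a cartesian arrow gives
$$\mathcal D'_T\simeq\mathcal D_{\pi T},\qquad \mathrm{Map}_{/S}(\varphi\tau,\sigma)\simeq\mathrm{Map}_{/\pi S}(\pi(\varphi\tau),\pi\sigma).\qquad∎$$

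This proves (S) in the remaining cases, as follows.

**(i) Graph categories.** The lemma applies to full subcategories closed under subdivision. These include $\Delta\subset\Omega$ and the unrooted trees in $\mathbf U$, which govern cyclic operads. Directed graphs, which govern wheeled properads, form a discrete fibration over $\mathbf U$. Directed trees, which govern dioperads, form a full subcategory of it [Hac].

The properadic category consists of the directed graphs without directed cycles and the maps whose image is *structured* [Hac]. This means that the image is injective on edges and contains every directed path between two of its edges. The image of a lift to $S[m]$ is obtained from the original image by subdividing inner edges and prolonging legs, or is a segment over one edge. It is therefore structured if the original image is. So subdivisions are cartesian for this inclusion too.

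**(ii) Enriched operads.** Chu and Haugseng [CH] model $\mathcal V$-enriched ∞-operads by the complete Segal presheaves on $\Omega^{\mathcal V}$ that satisfy a continuity condition. Here $\Omega^{\mathcal V}\to\Omega$ is the cartesian fibration of trees with vertices labelled in $\mathcal V$. We enlarge the universe so that it is small. Cartesian lifts of subdivisions label the new vertices by the unit.

**(iii) Algebrads.** For any algebraic pattern $\mathfrak O$, Blom, Loubaton and Ruit [BLR] identify $\mathfrak O$-algebrads with complete Segal presheaves on an ∞-category $\Omega[\mathfrak O]$. Its objects are strings $x=(x_0\to\dots\to x_n)$ of active maps with $x_n$ elementary. A map $x\to y$ consists of a map $\alpha$ in $\Delta$ and an inert natural transformation $\alpha^*y\to x$. If $\alpha$ is surjective, then $\alpha^*y$ is again such a string, and $\alpha^*y\to y$ is cartesian over $\Delta$.

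**(iv) (∞,n)-categories.** Use $n$-fold complete Segal spaces on $\mathcal G=\Delta^{\times n}$. The subdivisions are the tuples of surjections.

### 3.3 Collapsing is inverting

In cases (i)–(iii) there are *elementary collapses* $\varepsilon$. For graphs, $\varepsilon$ is $\eta[1]\to\eta$, with the vertex labelled by the unit in the enriched case. For algebrads, they are the maps $(e=e)\to(e)$ with $e$ elementary. A Segal presheaf $Y$ is complete when each $\varepsilon^*$ is the inclusion of the invertible unary operations.

Let $W$ be a family of unions of components $W_\varepsilon\subset X(s\varepsilon)$. We may assume that it contains the degenerate elements and is stable under squares between elementary collapses. Enlarging $W$ in this way does not change which maps invert it. Set
$$M_W(\sigma)=\{x\in X(s\sigma): u^*x\in W_\varepsilon\text{ for every elementary }\varepsilon\text{ and square }u:\varepsilon\to\sigma\}.$$
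This is a marking, and $M_W(\varepsilon)=W_\varepsilon$.

**Lemma 3.4.** *Let $Y$ be complete Segal, and let $\mathrm{eq}$ be its collection of invertible unary operations. Then each $\sigma^*$ is a monomorphism with image $M_{\rm eq}(\sigma)$.*

*Proof.* The image is clearly contained in $M_{\rm eq}(\sigma)$.

If $\sigma$ collapses one vertex, the Segal condition exhibits $\sigma^*$ as the base change of $\varepsilon^*$ along restriction to that vertex. For algebrads, suppose $\sigma$ collapses one identity at $x_j$. Then $\sigma^*$ is a base change of the limit of the maps $Y(e)\to Y(e=e)$ over inert maps $x_j\to e$. A limit of monomorphisms is a monomorphism, and membership in its image is tested componentwise. This proves the one-step case.

In general, write $\sigma=\sigma_2\sigma_1$, where $\sigma_1$ is a one-step collapse with a section $\delta$. If $y\in M_{\rm eq}(\sigma)$, then $y\in M_{\rm eq}(\sigma_1)$, so $y\simeq\sigma_1^*\delta^*y$. Also $\delta^*y\in M_{\rm eq}(\sigma_2)$. Induction finishes the proof. ∎

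Hence $Y$ is separated, and a map $X\to Y$ collapses $M_W$ exactly when it inverts $W$.

In case (iv), an object $k\in\Delta^{\times n}$ represents the pasting diagram $\theta(k)=[k_1]([k_2](\cdots))$ [Hau]. Add the identity cells to $W$. For $\sigma:k'\to k$, let $M_W(\sigma)$ consist of the maps $\theta(k')\to X$ that send into $W$ every cell which $\theta(\sigma)$ sends to an identity. This is a marking. On the collapse of the $r$-globe to the $(r-1)$-globe, it consists of the $r$-cells in $W$. So a map collapsing $M_W$ inverts $W$.

Conversely, let $Y$ be an $n$-fold complete Segal space. By the Segal and constancy conditions, a one-step degeneracy in direction $j$ is a base change of a limit of maps of two kinds. These are equivalences, and iterated identity maps from $(j-1)$-cells to $l$-cells with $l\ge j$. By completeness, the latter are monomorphisms. An $l$-cell lies in the image when it and its boundary cells of dimension at least $j$ are invertible. All the cells involved are collapsed by $\theta(\sigma)$. The induction in Lemma 3.4 now shows that $Y$ is separated and that a map inverting $W$ collapses $M_W$.

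Together with part (1), this proves Theorem A(3). ∎

## 4. Comparison with the Rezk nerve: proof of Theorem A(4)

Let $(\mathcal O,W)$ be a relative ∞-operad. For a subdivision $\sigma:T'\to T$, the space $M_W(\sigma)$ consists of the maps $T'\to\mathcal O$ that send the new vertices into $W$. Let
$$A(\sigma)\subset\mathrm{Alg}_{T'}(\mathcal O)^W$$
be the full subcategory on these maps. This defines a functor $A:\mathcal D^{\rm op}\to\mathrm{Cat}_\infty$ with core $M_W$, and $i^*|A|=N^{\rm rel}(\mathcal O,W)$.

**Lemma 4.1.** *The map $\sigma^*:|A(\mathrm{id}_T)|\to|A(\sigma)|$ is an equivalence.*

*Proof.* Let $\delta:T\to T'$ be the section choosing the first edge over each edge of $T$. Then $\delta^*\sigma^*=\mathrm{id}$.

For each edge $d$ of $T'$ there is a unary operation $\delta\sigma(d)\to d$, composed of new vertices. These operations form a natural transformation $\delta\sigma\Rightarrow\mathrm{id}_{T'}$. Naturality is automatic, because a tree has at most one operation with given inputs and output. Every object of $A(\sigma)$ sends the components into $W$. We therefore obtain $\sigma^*\delta^*\Rightarrow\mathrm{id}$ on $A(\sigma)$. ∎

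Thus $|A|\simeq t^*N^{\rm rel}(\mathcal O,W)$. The map $M_W\to|A|$ is adjoint to a natural map
$$\kappa:\mathsf R(N\mathcal O,M_W)\longrightarrow N^{\rm rel}(\mathcal O,W)$$
under $N\mathcal O$. Fix $T$, and put $\Gamma(\mathcal O,W)=\operatorname{colim}_{\mathcal D_T^{\rm op}}M_W$. The category $\mathcal D_T$ has a terminal object, so it is weakly contractible. By part (2), $\kappa_T$ is therefore the map
$$\Gamma(\mathcal O,W)\longrightarrow\operatorname*{colim}_{\sigma\in\mathcal D_T^{\rm op}}|A(\sigma)|. \tag{4}$$

**Lemma 4.2.** *Let $f,g:(\mathcal O,W)\to(\mathcal P,V)$ be maps of relative ∞-operads. If there is a natural transformation $f\Rightarrow g$ with components in $V$, then $\Gamma f\simeq\Gamma g$.*

*Proof.* Let $I=[1]^{\amalg}$ be the cocartesian operad on $[1]$. It has colours $0,1$, and a unique operation $(a_1,\dots,a_r)\to b$ exactly when all $a_j\le b$. Mark all its unary operations.

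By [HA, Theorem 2.4.3.18],
$$\mathrm{Alg}_{\mathcal O\times I}(\mathcal P)\simeq\mathrm{Fun}([1],\mathrm{Alg}_{\mathcal O}(\mathcal P)).$$
So the transformation gives a map $\mathcal O\times I\to\mathcal P$ restricting to $f$ and $g$. It preserves weak equivalences because $V$ is closed under composition.

By (3), $\mathcal D_T^{\rm op}$ is sifted, so $\Gamma$ preserves finite products. We obtain a map $\Gamma(\mathcal O,W)\times\Gamma(I)\to\Gamma(\mathcal P,V)$. It remains to connect the two points of $\Gamma(I)$ given by the constant maps $0,1:T\to I$.

A map $T\to I$ is a labelling of the edges by $0$ and $1$ that weakly increases towards the root. Starting at the root, we can change the constant labelling $0$ into the constant labelling $1$ one edge at a time, through such labellings. At each step, subdivide the changing edge once and label its halves $0$ and $1$. This labelled subdivision restricts, along its two sections, to the labellings before and after the step. It therefore gives a path between them in $\Gamma(I)$. ∎

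We finish using the simplicial resolution of [AC1, ACP]. Let $\mathcal O_n\subset\mathcal O^{[n]}$ be the full suboperad on strings of arrows in $W$, with pointwise weak equivalences $W_n$. The universal property of the cotensor gives
$$M_{W_n}(\sigma)\simeq\mathrm{Map}([n],A(\sigma)),$$
naturally in $n$ and $\sigma$. Since $|\mathcal C|\simeq\operatorname{colim}_n\mathrm{Map}([n],\mathcal C)$, the map (4) becomes
$$\Gamma(\mathcal O_0,W_0)\longrightarrow\operatorname*{colim}_{[n]\in\Delta^{\rm op}}\Gamma(\mathcal O_n,W_n).$$

Evaluation at $0$ is a retraction of the diagonal $\mathcal O\to\mathcal O_n$. The other composite has a natural weak equivalence to the identity. By Lemma 4.2, $\Gamma$ sends the diagonal to an equivalence. So the simplicial space $\Gamma(\mathcal O_\bullet,W_\bullet)$ is constant, and (4) is an equivalence. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

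A natural transformation is invertible exactly when its components are. Hence
$$\mathrm{Alg}_T(\mathcal O)^W=\mathrm{Alg}_T(\mathcal O)\times_{\mathrm{Alg}_T(\mathcal P)}\mathrm{Alg}_T(\mathcal P)^\simeq.$$
For a functor to a space, realization commutes with taking fibres. So $F(p)$ is the fibre of $N^{\rm rel}(\mathcal O,W)(T)\to N\mathcal P(T)$ at $p$. This proves (c)⇔(d). The implication (a)⇒(b) is immediate.

### 5.1 Sufficiency

The next lemma holds in every graph category of Theorem A(3)(i). A *corolla* is a graph with one vertex and no inner edge.

**Lemma 5.1.** *Let $q:X\to Y$ be a map of presheaves that is acyclic at every graph and an equivalence at the edge and at all corollas. Then $\mathrm{Map}(Y,Z)\simeq\mathrm{Map}(X,Z)$ for every Segal presheaf $Z$.*

*Proof.* The fibres of $Y(T)\amalg_{X(T)}Y(T)\to Y(T)$ are the unreduced suspensions of the fibres of $q_T$. They are simply connected and acyclic, hence contractible. Thus $q$ is an epimorphism, and $\mathrm{Map}(Y,Z)\to\mathrm{Map}(X,Z)$ is a monomorphism.

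Now let $g:X\to Z$. The Segal core $\mathrm{Sc}\,T$ is a colimit of edges and corollas. So $g_T$ factors through $q_T$ as
$$X(T)\to Y(T)\to\mathrm{Map}(\mathrm{Sc}\,T,Y)\simeq\mathrm{Map}(\mathrm{Sc}\,T,X)\to\mathrm{Map}(\mathrm{Sc}\,T,Z)\simeq Z(T).$$
Consequently the epimorphism $Z\to Z\amalg_XY$ has a retraction at each $T$. An epimorphism with a retraction is an equivalence. Hence $Z\simeq Z\amalg_XY$, and $g$ factors through $q$. ∎

Assume (d). By Lemma 5.1 and Theorem A, $\mathcal P$ is the localization of $\mathcal O$ at $W$. Condition (c) is stable under base change, so the localization is universal. This proves (d)⇒(a).

The same argument gives a strengthened Key Lemma for all the graph shapes.

**Corollary 5.2.** *Let $f:X\to Y$ be a map of presheaves on one of these graph categories, with $Y$ complete Segal. Suppose that, for every $p:T\to Y$, the space*
$$\operatorname*{colim}_{[n]\in\Delta^{\rm op}}\mathrm{Map}_{/Y}(T[n],X)$$
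*is acyclic, and is contractible when $T$ is an edge or a corolla. Then $Y$ is the localization of $X$ at $W=f^{-1}(\mathrm{eq})$.*

*Proof.* Lemma 3.4 gives $M_W(\sigma)=X(T')\times_{Y(T')}Y(T)$. By (1), the displayed spaces are the fibres of $\mathsf R(X,M_W)\to Y$. Apply Lemma 5.1 and Theorem A. ∎

### 5.2 Necessity

Assume (b). We prove (c) by induction on the number of vertices of $T$.

If $T=\eta$, then $T\times_{\mathcal P}\mathcal O$ is an ∞-category whose localization at all arrows is a point. So $F(p)$ is contractible. From now on, fix $p:T\to\mathcal P$ where $T$ has at least one vertex.

**Step 1: restriction to faces.** Let $\mathcal Q=T\times_{\mathcal P}\mathcal O$. Let $X$ be its relative nerve with respect to the unary operations lying over identities of $T$. The operad $T$ has no nonidentity isomorphisms, so $NT$ is the representable presheaf $T$.

A localization is also the localization at all the arrows it inverts. By (b) and Theorem A, $LX\to T$ is therefore an equivalence. For each complete Segal presheaf $Z$ over $T$, we get
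$$\mathrm{Map}_{/T}(T,Z)\simeq\mathrm{Map}_{/T}(X,Z). \tag{5}$$

Regard presheaves over $T$ as presheaves on $\Omega_{/T}$. Then $X(u)=F(pu)$. For a subdivision $\sigma$ of the source of $u$, the map $X(u)\to X(u\sigma)$ is an equivalence. Indeed, it is the fibre over $u$ of the equivalence of Lemma 4.1 for $\mathcal Q$.

Let $\Phi\subset\Omega_{/T}$ be the poset of *faces*, meaning maps injective on edges. The factorization of tree maps gives a left adjoint $\mathrm{im}:\Omega_{/T}\to\Phi$ to the inclusion, whose unit maps are subdivisions. Thus $\mathrm{im}^*$ is fully faithful on presheaves, and $X\simeq\mathrm{im}^*(X|_\Phi)$.

**Step 2: a cube of faces.** Let $\mu$ be the composite of all vertices of $T$. It is an operation from the leaves to the root. Let $c\in\Phi$ be the corolla representing it.

An operation of $T$ whose output is a leaf, or which has the root as an input, is an identity. Consequently:

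> (†) If $u:S\to T$ sends an operation of $S$ to $\mu$, then $u$ collapses every vertex outside the subtree defining that operation.

It follows that the faces containing $c$ are the inner faces $T_J$. Here $J$ is a subset of the set $\mathrm{In}$ of inner edges, and $T_J$ is obtained by contracting the inner edges outside $J$. These faces form an upward closed cube $B\subset\Phi$, with $T_\emptyset=c$ and $T_{\rm In}=T$. The tree $T_J$ has $\#J+1$ vertices. The subset $B_0=B\setminus\{c\}$ is also upward closed.

**Step 3: test operads.** Let $j:B\to\Phi$ and $j_0:B_0\to\Phi$ be the inclusions. For a pointed space $E$, regarded as a constant presheaf, put
$$Z_E=\operatorname{fib}(j_*E\to j_{0*}E),$$
where $j_*$ and $j_{0*}$ are right Kan extensions. If $B_0$ is empty, no base point is needed. Since $B$ and $B_0$ are upward closed, $Z_E(c)=E$, and all other values of $Z_E$ are points.

We claim that the dendroidal space $Z$ over $T$ corresponding to $\mathrm{im}^*Z_E$ is complete Segal. Informally, it is the operad $T$ with $\mu$ replaced by the space $E$.

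Since $T$ is Segal and the fibres over edges are points, the Segal condition asks that
$$Z(u)\longrightarrow\prod_{v\text{ vertex of }S}Z(u|_v)$$
be an equivalence for each $u:S\to T$. By (†), $\mathrm{im}(u)=c$ exactly when some vertex goes to $\mu$, and that vertex is then unique. In this case the displayed map is the identity of $E$. Otherwise both sides are points.

An invertible unary operation of $Z$ lies over an identity of $T$, where the fibre is a point. So $Z$ is complete.

By Step 1 and adjunction,
$$\mathrm{Map}_{/T}(X,Z)\simeq\operatorname{fib}\big(\mathrm{Map}(X(c),E)\to\mathrm{Map}(K,E)\big),\qquad K=\operatorname*{colim}_{B_0^{\rm op}}X. \tag{6}$$

**Step 4: conclusion.** Suppose $T$ is a corolla. Then $c=\mathrm{id}_T$ and $K=\emptyset$. Equations (5) and (6) say that $E\to\mathrm{Map}(F(p),E)$ is an equivalence for every space $E$. Hence $F(p)$ is contractible.

Suppose instead that $T$ has an inner edge. The left side of (5) is then $Z(\mathrm{id}_T)=*$. By (6), the cofibre of $K_+\to X(c)_+$ has contractible pointed mapping space to every $E$. So $K\to X(c)$ is an integral homology equivalence. Equivalently, the cube
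$$J\longmapsto C_*(X(T_J);\mathbb Z)$$
is cocartesian in the derived ∞-category of $\mathbb Z$.

The constant cube $\mathbb Z$ is also cocartesian, since it has positive dimension. Taking fibres of the augmentations shows that the cube of reduced chain complexes is cocartesian. By stability it is cartesian [HA, Proposition 1.2.4.13]. Its entries for $J\ne\mathrm{In}$ vanish by induction. Therefore its initial entry $\widetilde C_*(F(p);\mathbb Z)$ vanishes too. This proves (b)⇒(c), and with it Theorem B. ∎

## 6. Acyclic cannot be replaced by contractible

Let $A$ be a finite poset. Form the ordinal sum
$$C_A=\{x,a\}\star A\star\{b,z\},$$
where $x,a$ are incomparable and $b,z$ are incomparable. Define $f:C_A\to[2]$ by $f(x)=0$, $f(z)=2$, and $f=1$ elsewhere. The posets of lifts of the nondegenerate simplices are as follows.

| Simplex of $[2]$ | Poset of lifts |
|---|---|
| $0$, $2$, $02$ | a point |
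| $1$ | $\{a\}\star A\star\{b\}$ |
| $01$ | $A\star\{b\}$ |
| $12$ | $\{a\}\star A$ |
| $012$ | $A$ |

All but the last have a least or greatest element, so they are weakly contractible. By Lemma 4.1, degenerate simplices give no further homotopy types.

**Proposition 6.1.** *The functor $f$ is a universal localization if and only if $|A|$ is acyclic. The relative Rezk nerve of $C_A$, with respect to all arrows inverted by $f$, is Segal if and only if $|A|$ is contractible.*

*Proof.* The first assertion is Theorem B. For the second, the map from the relative nerve to $N[2]$ is an equivalence in degrees $0$ and $1$. Its source is therefore Segal exactly when the map is an equivalence in every degree. By the table, this happens exactly when $|A|$ is contractible. ∎

Take $A$ to be the face poset of a finite acyclic complex that is not contractible, such as a triangulated Poincaré homology sphere with an open 3-simplex removed. Then $C_A\to[2]$ is a universal localization that fails the hypothesis of the Key Lemma, and its relative nerve is not Segal.
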